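\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\V}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\1}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Exact rates for Poisson $U$-statistics]{The exact rate in the central limit theorem for $U$-statistics of Poisson point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wasserstein and Kolmogorov distances between a Poisson $U$-statistic and a Gaussian random variable are bounded by a truncated third moment of Wiener--It\^o kernels. For every square integrable $U$-statistic with a nonnegative kernel, this quantity is also a lower bound, up to a constant depending only on the order. A Lindeberg--Feller theorem follows. The upper bound comes from an abstract Berry--Esseen theorem, which also gives a second order Poincar\'e inequality with third moments. As an application, the exact rates for Poisson hyperplanes in hyperbolic space of dimension two and three are determined.
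\end{abstract}

\subjclass[2020]{Primary 60F05, 60H07; secondary 60G55, 60D05}
\keywords{Berry--Esseen bound, Lindeberg condition, Poisson point process, Stein's method, $U$-statistic}
\maketitle

\section{Introduction}

Since the work of Peccati, Sol\'e, Taqqu and Utzet \cite{PSTU}, Stein's method combined with Malliavin calculus has been the standard route to central limit theorems on the Poisson space. One of its main applications concerns $U$-statistics
\[
F=\sum_{(x_1,\ldots,x_k)\in\eta^k_{\neq}}f(x_1,\ldots,x_k)
\]
of a Poisson point process $\eta$ on $X$ with intensity measure $\mu$, where $f$ is symmetric and integrable. Let $\overline F$ be the $U$-statistic with kernel $|f|$. The statistic $F$ is called absolutely convergent if $\E\overline F^2<\infty$. Put $\sigma^2=\V F>0$ and $W=(F-\E F)/\sigma$, and let $N$ be standard Gaussian. For absolutely convergent $F$, Reitzner and Schulte \cite[Theorem 4.7]{RS} proved
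\begin{equation}\label{RS}
d_W(W,N)\le 2k^{7/2}\sum_{1\le i\le j\le k}\frac{\sqrt{M_{ij}(f)}}{\sigma^2},
\end{equation}
where each $M_{ij}(f)$ is a sum, over partitions, of integrals of four copies of $|f|$.

Schulte \cite{Sch} and Eichelsbacher and Th\"ale \cite{ET} obtained analogous bounds for the Kolmogorov distance $d_K$. Lachi\`eze-Rey and Peccati \cite{LRP} gave bounds in terms of contractions. They also showed that for $f\ge0$ the vanishing of these contractions is necessary for a central limit theorem, provided the fourth powers are uniformly integrable. Fourth moment bounds on a single chaos are found in \cite{DP,Zh}, and second order Poincar\'e inequalities in \cite{LPS,Tr,TY}. Except for \cite{Tr}, which works with lower moments at the price of slower rates, all these bounds require fourth moments.

In this paper we determine the true order of both distances for nonnegative kernels, and improve \eqref{RS} for all kernels. The Wiener--It\^o kernels of $\overline F$ are
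\[
\bar f_i(y_1,\ldots,y_i)=\binom ki\int_{X^{k-i}}|f(y_1,\ldots,y_i,x)|\,d\mu^{k-i}(x),\qquad i=1,\ldots,k.
\]
Define
\begin{equation}\label{LM}
\cL=\sum_{i=1}^k\int_{X^i}\min\Bigl\{\frac{\bar f_i^{\,2}}{\sigma^2},\frac{\bar f_i^{\,3}}{\sigma^3}\Bigr\}\,d\mu^i,
\qquad
\cM=\frac1{\sigma^2}\Bigl(\sum_{i=1}^k\int_{X^i}\bar f_i^{\,4}\,d\mu^i\Bigr)^{1/2}.
\end{equation}
Our main results are Theorems \ref{thm:upper} and \ref{thm:lower}. For $d\in\{d_W,d_K\}$ and constants depending only on $k$, they state that
\[
d(W,N)\le C_k\min\{\cL,\cM\}\quad\text{for every kernel,}
\]
and that
\[
\boxed{\,c_k\,\cL\le d(W,N)\le C_k\,\cL\quad\text{for every kernel }f\ge0.\,}
\]
Nothing is assumed beyond absolute convergence, which is equivalent to $\cL<\infty$. The integral of $\bar f_i^{\,4}$ is a single summand of $M_{ii}(f)$. So the first bound contains \eqref{RS} up to the constant, and shows that all other partitions can be discarded. For $f\ge0$ the second bound cannot be improved for any individual kernel. It implies that asymptotic normality is equivalent to Lindeberg's condition for the chaos kernels. We also obtain bounds that do not involve the order,
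\[
d_W(W,N)\le\frac{\E(\overline F-\E\overline F)^3}{\sigma^3},\qquad
d_K(W,N)\le1008\,\frac{\E(\overline F-\E\overline F)^3}{\sigma^3}.
\]
For kernels that change sign we prove only upper bounds, and cancellations can make these too large.

As applications we find the exact rate for geometric $U$-statistics with a nonnegative kernel, and for intersection processes of hyperbolic Poisson hyperplanes. In dimension three the latter is $r^{-3/2}$, where the bounds of \cite{HHT,BHT} are $r^{-1}$ or $r^{-1/2}$. The method also gives a second order Poincar\'e inequality for general Poisson functionals, which attains the classical Lyapunov rate under moments of order $p\in(2,3]$.

Several ingredients have predecessors. The Wasserstein bound by a third cumulant is a Poisson counterpart of the theorem of Barbour, Karo\'nski and Ruci\'nski \cite{BKR}, and our proof of it uses a zero bias coupling in the sense of \cite{GR}. Two-sided bounds by truncated moments are classical for independent summands \cite{Hall}. Janisch \cite{Jan} recently proved a truncated-moment Berry--Esseen bound for dependency graphs in terms of the maximal degree. We use a covariance inequality of Newman's type \cite{New}, and we treat the jump of the Stein solution by the monotonicity argument of \cite{SZ,LRPY}. Iterating the Stein identity to remove a square root goes back to \cite{NP}. The new point in the upper bound is that a truncated variance of the Stein factor is controlled by third order quantities. The passage to $\cL$ and the lower bound both rest on singling out the largest kernel value in a tuple.

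Section \ref{sec:prel} collects the tools. Section \ref{sec:U} studies intersecting tuples of a $U$-statistic. The main theorems are proved in Section \ref{sec:CLT}. Sections \ref{sec:geom} and \ref{sec:gen} contain the applications.

\section{Poisson point processes and Stein's equation}\label{sec:prel}

\subsection{Poisson point process}
Let $X$ be a Borel space and $\mu$ a $\sigma$-finite nonatomic measure, so that $\eta$ can be regarded as a random set. The letters $A,B,C,J,K,L,S$ denote finite subsets of $X$, and \emph{$J$ is always nonempty}. We integrate over finite sets by
\[
\int\varphi(A)\,dA=\sum_{n\ge0}\frac1{n!}\int_{X^n}\varphi(\{x_1,\ldots,x_n\})\,d\mu^n .
\]
For nonnegative or integrable $\varphi$, the Mecke formula \cite[Chapter 4]{LP} and the symmetry of $\mu^n$ give
\begin{gather}
\E\sum_{A\subset\eta}\varphi(A,\eta)=\int\E\varphi(A,\eta\cup A)\,dA,\label{Mecke}\\
\int\sum_{J\subset A}\varphi(J,A\setminus J)\,dA=\iint\varphi(J,K)\,dJ\,dK.\label{split}
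\end{gather}
For a functional $H=H(\eta)$ put $\nabla_AH=H(\eta\cup A)-H(\eta)$ and $D_x=\nabla_{\{x\}}$. By \eqref{Mecke}, an almost surely defined $H$ determines $\nabla_AH$ almost surely for almost all $A$. We write $\|\cdot\|_p$ for the norm of $L^p(\P)$.

\subsection{A covariance identity}
Let $\eta_t$ be an independent $t$-thinning of $\eta$. For $H_1,H_2\in L^2(\P)$ one has \cite[Theorem 20.3]{LP}
\begin{equation}\label{cov}
\Cov(H_1,H_2)=\int_X\int_0^1\E\bigl[\E(D_xH_1\mid\eta_t)\,\E(D_xH_2\mid\eta_t)\bigr]\,dt\,d\mu(x).
\end{equation}
In particular, increasing functionals are nonnegatively correlated, which is the Harris--FKG inequality.

\subsection{Stein's equation}
We use two standard facts \cite[Lemmas 2.3 and 2.4]{CGS}. If $h$ is $1$-Lipschitz, the equation $\phi'(y)-y\phi(y)=h(y)-\E h(N)$ has a bounded solution with
\begin{equation}\label{SteinW}
|\phi'|\le1,\qquad|\phi''|\le2 .
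\end{equation}
For $x\in\mathbb R$, the equation
\begin{equation}\label{SteinK}
\phi'(y)=y\phi(y)+\1(y\le x)-\Phi(x),\qquad\Phi(x)=\P(N\le x),
\end{equation}
has an absolutely continuous solution with $|\phi|\le1$ and $|\phi'|\le1$. For this solution $y\phi(y)$ increases from $\Phi(x)-1$ to $\Phi(x)$. The value $\phi'(x)$ is defined by \eqref{SteinK}.

\section{Intersecting tuples of a $U$-statistic}\label{sec:U}

In this section and in the proofs of Theorems \ref{thm:upper} and \ref{thm:lower}, $F$ is absolutely convergent and scaled so that $\sigma=1$.

\subsection{Kernels and pairs}
Put $w(\{x_1,\ldots,x_k\})=k!f(x_1,\ldots,x_k)$, and $w=0$ on sets of any other size. Then $F=\sum_{A\subset\eta}w(A)$. Let
\[
g(J)=\int|w(J\cup K)|\,dK,\qquad m(S)=\sum_{J\subset S}g(J)=\E\nabla_S\overline F .
\]
Since $g=i!\bar f_i$ on sets of size $i\le k$, the quantity $\ell=\int g^2\min\{1,g\}\,dJ$ satisfies
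\begin{equation}\label{ell}
\cL\le\ell\le(k!)^2\cL,\qquad\text{and moreover}\qquad\int g^4\,dJ\le(k!)^3\cM^2 .
\end{equation}

Define a signed measure $\nu$ on intersecting pairs by
\begin{align*}
\int\varphi\,d\nu&=\E\sum_{A,B\subset\eta,\ A\cap B\ne\emptyset}w(A)w(B)\varphi(A,B)\\
&=\iiint w(J\cup K)w(J\cup L)\varphi(J\cup K,J\cup L)\,dJ\,dK\,dL,
\end{align*}
and define $\bar\nu$ in the same way with $|w|$. Disjoint pairs contribute $(\E F)^2$ to $\E F^2$. Hence $\nu$ has total mass $1$ and $\bar\nu$ has total mass $\V\overline F$. Under $\bar\nu$, the set $A\cap B$ is distributed according to $g(J)^2\,dJ$. Our intermediate error term is
\[
\Delta=\int\min\{1,m(A\cup B)\}\,d\bar\nu .
\]

We have $\nabla_AF=\sum_{J\subset A}\sum_{L\subset\eta}w(J\cup L)$. So \eqref{Mecke} and \eqref{split} give, for bounded $\varphi$,
\begin{equation}\label{Palm}
\int w(A)\,\E[\varphi(A,\eta)\nabla_AF]\,dA=\int\E\varphi(A,\eta\cup(B\setminus A))\,d\nu .
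\end{equation}
The same holds with $|w|,\overline F,\bar\nu$ for all $\varphi\ge0$. Taking $\varphi=\overline F(\eta\cup A)+\overline F(\eta)$ yields
\[
\E\overline F^3-\E\overline F\,\E\overline F^2=\int\bigl(2\E\overline F+m(A\cup B)+m(B\setminus A)\bigr)\,d\bar\nu,
\]
that is,
\begin{equation}\label{kappa}
\kappa:=\E(\overline F-\E\overline F)^3=\int\bigl(m(A\cup B)+m(B\setminus A)\bigr)\,d\bar\nu\ \ge\ \Delta .
\end{equation}

\begin{lemma}\label{lem:zero}
Let $U$ be uniform on $[0,1]$ and independent of $\eta$, and put $R_{A,B}=U\nabla_{A\cup B}F+(1-U)\nabla_{B\setminus A}F$. If $\phi$ and $\phi'$ are bounded and continuous, then
\[
\E[W\phi(W)]=\int\E\phi'(W+R_{A,B})\,d\nu .
\]
\end{lemma}

\begin{proof}
By \eqref{Mecke}, the left-hand side equals
\[
\int w(A)\,\E\nabla_A\phi(W)\,dA=\int w(A)\,\E[\phi'(W+U\nabla_AF)\nabla_AF]\,dA .
\]
Now apply \eqref{Palm}.
\end{proof}

\begin{lemma}\label{lem:V}
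Let $q$ be integrable and vanish on sets with more than $2k$ points, and let $V=\sum_{L\subset\eta}q(L)$. Then:
\begin{enumerate}
\item[(a)] $\E\int|w(C)\nabla_CV|\,dC\le\int|q|m\,dL$;
\item[(b)] $|\Cov(\psi(V),\omega(W))|\le\int|q|m\,dL$ for all $1$-Lipschitz $\psi,\omega$, one of which is bounded;
\item[(c)] $\V V\le\E\sum_{L,L'\subset\eta,\ L\cap L'\ne\emptyset}|q(L)q(L')|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline V=\sum_{L\subset\eta}|q(L)|$. Applying \eqref{Mecke} once to $C$ and once to $L$ gives
\[
\E\int|w(C)|\nabla_C\overline V\,dC=\E\sum_{C,L\subset\eta,\ C\cap L\ne\emptyset}|w(C)q(L)|=\int|q|m\,dL,
\]
which proves (a). Disjoint pairs contribute the product of the expectations. This proves (c), and shows that the display equals $\Cov(\overline V,\overline F)$ whenever $\overline V\in L^2(\P)$.

For (b), dominated convergence allows us to assume that both functions are bounded. We have $|D_x\psi(V)|\le D_x\overline V$ and $|D_x\omega(W)|\le D_x\overline F$. So the covariance is bounded in absolute value by the right-hand side of \eqref{cov} for $\overline V$ and $\overline F$. Approximate $|q|$ from below by bounded functions supported on subsets of a set of finite measure. By monotone convergence, that right-hand side equals $\int|q|m\,dL$.
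\end{proof}

\subsection{Connected tuples}
The weight of a tuple $(A_1,\ldots,A_n)$ of subsets of $\eta$ is $\prod_j|w(A_j)|$. The tuple is connected if its intersection graph is connected. Let $\Lambda$ be the expected total weight of all connected quadruples.

\begin{lemma}\label{lem:root}
We have $\Delta\le4\cdot8^k\ell$ and $\Lambda\le24\cdot64^k\int g^4\,dJ$.
\end{lemma}

\begin{proof}
Put $\tau(A)=\max_{J\subset A}g(J)$. For every finite $S$ and $t\ge0$,
\begin{equation}\label{sumout}
\E\sum_{\substack{B\subset\eta\cup S\\ B\cap S\ne\emptyset}}|w(B)|\1(\tau(B)\le t)\le\sum_{J\subset S}g(J)\1(g(J)\le t)\le2^{|S|}t .
\end{equation}
By \eqref{Mecke}, this allows us to sum out one member $B$ of a tuple, with $S$ the union of the other members. Moreover, \eqref{split} gives for every $\psi\ge0$
\begin{equation}\label{root}
\int|w(A)|\psi(\tau(A))\,dA\le\int g\,\psi(g)\,dJ .
\end{equation}

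A connected quadruple can be reordered so that $A_1$ maximizes $\tau$ and each later member meets the union of its predecessors. Summing out $A_4,A_3,A_2$ gives
\[
\Lambda\le4!\,2^{3k+2k+k}\int|w(A_1)|\tau(A_1)^3\,dA_1,
\]
and \eqref{root} proves the second claim.

For the first claim fix a pair $(A,B)$ and let $t=\max\{\tau(A),\tau(B)\}$. The number $m(A\cup B)$ is the expected weight of the sets $C\subset\eta\cup A\cup B$ that meet $A\cup B$. Let $m^>$ be the contribution of those with $\tau(C)>t$. By \eqref{sumout},
\[
\min\{1,m(A\cup B)\}\le4^k\min\{1,t\}+\1(t\le1)\,m^> .
\]
In the first term we may assume $\tau(B)\le\tau(A)$ at the cost of a factor $2$, and then sum out $B$. So its $\bar\nu$-integral is at most
\[
2\cdot8^k\int|w(A)|\tau(A)\min\{1,\tau(A)\}\,dA\le2\cdot8^k\ell .
\]
The integral of the second term is at most the expected weight of the triples in which $A$ meets $B$, $C$ meets $A\cup B$, and $\tau(A),\tau(B)\le\min\{1,\tau(C)\}$. At the cost of a factor $2$ we may assume that $C$ meets $B$. Summing out first $A$ and then $B$ leaves
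\[
2\cdot8^k\int|w(C)|\min\{1,\tau(C)\}^2\,dC\le2\cdot8^k\ell .\qedhere
\]
\end{proof}

\section{Central limit theorems for $U$-statistics}\label{sec:CLT}

\subsection{An abstract Berry--Esseen theorem}
In this subsection $W$ is any Poisson functional with $\E W=0$ and $\E W^2=1$. Let $u_A=u(A,\eta)$ be measurable with $\E\int|u_A\nabla_AW|\,dA<\infty$. Assume that
\begin{equation}\label{ibp}
\E[WH]=\E\int u_A\nabla_AH\,dA
\end{equation}
holds for $H=W$ and for all bounded $H$ for which the right-hand side converges absolutely. Put $v_A=v(A,\eta)=|u_A|\nabla_AW$ and
\[
T=\int u_A\nabla_AW\,dA-1,\qquad Z=\sum_{A\subset\eta}v(A,\eta\setminus A)-\int v_A\,dA .
\]
Both variables are integrable and centred. By \eqref{Mecke},
\begin{equation}\label{Z}
\E[HZ]=\E\int v_A\nabla_AH\,dA\qquad\text{for bounded }H.
\end{equation}

\begin{theorem}\label{thm:abs}
Both $d_W(W,N)$ and $d_K(W,N)$ are at most $\|T\|_2+\|Z\|_2$. Suppose further that $T_0,Z_0$ are integrable Poisson functionals and that $\gamma$ satisfies:
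\begin{enumerate}
\item[(i)] $\E\int|u_A\nabla_AW|\min\{1,|\nabla_AW|\}\,dA\le\gamma$;
\item[(ii)] $\E|T-T_0|\le\gamma$ and $\E|Z-Z_0|\le\gamma$;
\item[(iii)] $\E\int|u_A|\min\{1,|\nabla_AV_0|\}\,dA\le\gamma$ for $V_0\in\{T_0,Z_0\}$;
\item[(iv)] $|\Cov(\psi(T_0),\omega(W))|\le\gamma$ for all $1$-Lipschitz $\psi,\omega$, one of which is bounded by $1$ in absolute value.
\end{enumerate}
Then $d_W(W,N)\le6\gamma$ and $d_K(W,N)\le504\gamma$.
\end{theorem}

The first assertion is a Malliavin--Stein bound of the usual kind, and we include it for later use.

\begin{proof}
Let $\chi(t)=\max\{-1,\min\{t,1\}\}$ and $\xi(t)=t\chi(t)=\min\{t^2,|t|\}$. The function $\xi$ is $2$-Lipschitz. Below, $Y$ is one of $1$, $\chi(T_0)$, $\chi(Z_0)$. We have $|\nabla_A\chi(V_0)|\le2\min\{1,|\nabla_AV_0|\}$ and
\[
|\nabla_AW\,\nabla_AY|\le|\nabla_AY|+2|\nabla_AW|\min\{1,|\nabla_AW|\}.
\]
So (i) and (iii) give
\begin{equation}\label{Y}
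\E\int|u_A\nabla_AY|\,dA\le2\gamma,\qquad\E\int|v_A\nabla_AY|\,dA\le4\gamma .
\end{equation}
For a bounded Lipschitz function $\phi$ let $\rho_A=\nabla_A\phi(W)-\phi'(W)\nabla_AW$. Then \eqref{ibp} with $H=Y\phi(W)$ reads
\begin{multline}\label{basic}
\E[Y(W\phi(W)-\phi'(W))]=\E[Y\phi'(W)T]\\
+\E\int u_A\phi(W+\nabla_AW)\nabla_AY\,dA+\E\int u_AY\rho_A\,dA .
\end{multline}

\emph{Step 1: smooth test functions.} Suppose that $|\phi'|\le c$ and $|\phi'(s)-\phi'(t)|\le c\min\{1,|s-t|\}$. By (i), the last term in \eqref{basic} is at most $c\gamma$ in absolute value. Since $T$ is centred, (ii) and (iv) give $|\E[\phi'(W)T]|=|\Cov(\phi'(W),T)|\le2c\gamma$. Taking $Y=1$, we obtain
\begin{equation}\label{smooth}
|\E[W\phi(W)-\phi'(W)]|\le3c\gamma .
\end{equation}
By \eqref{SteinW}, it follows that $d_W(W,N)\le6\gamma$.

Under \eqref{SteinW} we also have $|\rho_A|\le(\nabla_AW)^2$. Apply \eqref{Z} with $H=n\chi(W/n)$ and let $n\to\infty$. Monotone convergence gives $\E\int|u_A|(\nabla_AW)^2\,dA\le\|Z\|_2$. Hence $d_W(W,N)\le\|T\|_2+\|Z\|_2$.

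\emph{Step 2: truncated variances.} We claim that
\begin{equation}\label{xi}
\E\xi(T_0)\le28\gamma,\qquad\E\xi(Z_0)\le5\gamma .
\end{equation}
The second bound follows from (ii), \eqref{Z} and \eqref{Y}, because $\E\xi(Z_0)\le\gamma+\E[\chi(Z_0)Z]$.

For the first bound take $Y=\chi(T_0)$ and $\phi=\arctan$, for which Step 1 applies with $c=1$. The function $h(y)=y\phi(y)-\phi'(y)$ is $3$-Lipschitz. So (iv) and \eqref{smooth} give
\[
|\E[Yh(W)]|\le|\Cov(Y,h(W))|+|\E h(W)|\le6\gamma .
\]
By \eqref{basic} and \eqref{Y}, $\E[Y\phi'(W)T]\le6\gamma+\pi\gamma+\gamma$. Replacing $T$ by $T_0$ costs another $\gamma$, so $\E[\xi(T_0)\phi'(W)]\le12\gamma$. A second use of (iv) now yields
\[
\E\xi(T_0)\,\E\phi'(W)\le14\gamma .
\]
Finally, $\E\phi'(W)=\E(1+W^2)^{-1}\ge1/2$ by Jensen's inequality. This proves \eqref{xi}.

\emph{Step 3: indicators.} Let $\phi$ be the solution of \eqref{SteinK}, and put $G(y)=y\phi(y)+\1(y>x)-\Phi(x)$. The function $G$ is increasing, $|G|\le1$, and $|\phi'(s)-\phi'(t)|\le|G(s)-G(t)|$. Therefore $|\rho_A|\le\nabla_AW\,\nabla_AG(W)$. By \eqref{Z},
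\begin{align}
\E\int|u_AY\rho_A|\,dA&\le\E\int v_A|Y|\nabla_AG(W)\,dA\notag\\
&=\E[|Y|G(W)Z]-\E\int v_AG(W+\nabla_AW)\nabla_A|Y|\,dA .\label{jump}
\end{align}
For $Y=1$ we get from \eqref{basic} that
\begin{equation}\label{first}
|\P(W\le x)-\Phi(x)|\le|\E[\phi'(W)T]|+|\E[G(W)Z]| .
\end{equation}
In particular, $d_K(W,N)\le\|T\|_2+\|Z\|_2$.

Let $\beta$ be the supremum of $|\E[\1(W\le s)V]|$ over $s\in\mathbb R$ and $V\in\{T,Z\}$. Up to an additive constant and a sign, $y\phi(y)$ is a mixture of the indicators $\1(y\le s)$ with total mass one. Since $T$ and $Z$ are centred, each term on the right of \eqref{first} is at most $2\beta$. Thus $d_K(W,N)\le4\beta$.

To bound $\beta$, let $(V,V_0)$ be $(T,T_0)$ or $(Z,Z_0)$, and let $Y=\chi(V_0)$. By \eqref{basic}, \eqref{Y} and \eqref{jump},
\[
|\E[Y(\1(W\le x)-\Phi(x))]|\le\E|YT|+\E|YZ|+6\gamma .
\]
Since $|\chi(s)t|\le\xi(s)+\xi(t)$, condition (ii) and \eqref{xi} give $\E|YT|\le57\gamma$ and $\E|YZ|\le34\gamma$. Also $\E|V-Y|\le\gamma+\E\xi(V_0)\le29\gamma$. As $V$ is centred,
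\[
|\E[\1(W\le x)V]|=|\E[V(\1(W\le x)-\Phi(x))]|\le(57+34+6+29)\gamma=126\gamma .
\]
Hence $d_K(W,N)\le504\gamma$.
\end{proof}

\subsection{Estimates for the error terms}
We return to $U$-statistics.

\begin{theorem}\label{thm:upper}
Let $F$ be an absolutely convergent $U$-statistic of order $k$ with $\sigma>0$, and let $C_k=4032\cdot8^k(k!)^2$. Then, with $\cL$ and $\cM$ as in \eqref{LM},
\[
\max\{d_W(W,N),d_K(W,N)\}\le C_k\min\{\cL,\cM\}.
\]
Moreover, with $\kappa=\E(\overline F-\E\overline F)^3$, we have $d_W(W,N)\le\kappa/\sigma^3$ and $d_K(W,N)\le1008\,\kappa/\sigma^3$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:zero} and \eqref{SteinW} give $d_W(W,N)\le2\int\E\min\{1,|R_{A,B}|\}\,d\bar\nu$. Since $2\E|R_{A,B}|\le m(A\cup B)+m(B\setminus A)$, it follows from \eqref{kappa} that $d_W(W,N)\le\min\{2\Delta,\kappa\}$.

By \eqref{Mecke}, the identity \eqref{ibp} holds with $u_A=w(A)$. For a measurable set $\mathcal P$ of intersecting pairs define
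\begin{align*}
q_1(L)&=\iint\1_{\mathcal P}(J\cup K,J\cup L)\,w(J\cup K)\,w(J\cup L)\,dJ\,dK,\\
q_2(L)&=\iint\1_{\mathcal P}(J\cup K,J\cup L)\,|w(J\cup K)|\,w(J\cup L)\,dJ\,dK,\\
q_3(L)&=\sum_{A\cup B=L}\1_{\mathcal P}(A,B)\,|w(A)|\,w(B),
\end{align*}
and let $V_j^{\mathcal P}=\sum_{L\subset\eta}q_j(L)$. If $\mathcal P$ consists of all intersecting pairs, then $T=V_1^{\mathcal P}-1$ and $Z=V_3^{\mathcal P}-V_2^{\mathcal P}$. For every $\mathcal P$ and every $\varphi\ge0$ that is increasing under inclusion,
\begin{equation}\label{q}
\int|q_j|\varphi\,dL\le\int_{\mathcal P}\varphi(A\cup B)\,d\bar\nu,\qquad j=1,2,3.
\end{equation}

Choose $\mathcal P=\{m(A\cup B)\le1\}$, $T_0=V_1^{\mathcal P}-1$ and $Z_0=V_3^{\mathcal P}-V_2^{\mathcal P}$. We verify (i)--(iv) with $\gamma=2\Delta$. Condition (ii) follows from \eqref{q} for the complement of $\mathcal P$ and $\varphi=1$, since this complement has $\bar\nu$-measure at most $\Delta$. Conditions (iii) and (iv) follow from Lemma \ref{lem:V}(a), (b) and from \eqref{q} with $\varphi=m$. For (i), note that
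\[
|\nabla_AW|\le\nabla_A\overline F\qquad\text{and}\qquad(\nabla_A\overline F)(\eta\cup(B\setminus A))\le\nabla_{A\cup B}\overline F .
\]
By \eqref{Palm} for $\overline F$, the left-hand side of (i) is therefore at most
\[
\int\E\min\{1,\nabla_{A\cup B}\overline F\}\,d\bar\nu\le\Delta .
\]
Theorem \ref{thm:abs} gives $d_K(W,N)\le1008\Delta$. The bounds in terms of $\kappa$ and $\cL$ now follow from \eqref{kappa}, Lemma \ref{lem:root} and \eqref{ell}.

Finally, let $\mathcal P$ consist of all intersecting pairs, and insert the definition of $q_j$ into Lemma \ref{lem:V}(c). By \eqref{Mecke}, $\V V_j^{\mathcal P}$ is at most the expected weight of the quadruples $(A,B,A',B')$ in which $A$ meets $B$, $A'$ meets $B'$, and $A\cup B$ meets $A'\cup B'$. These quadruples are connected, so $\|T\|_2+\|Z\|_2\le3\sqrt\Lambda$. The first assertion of Theorem \ref{thm:abs}, Lemma \ref{lem:root} and \eqref{ell} give the bound in terms of $\cM$.
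\end{proof}

To compare with \eqref{RS}, consider in $M_{ii}(f)$ the partition whose $j$th block consists of the $j$th variables of all four functions. Its contribution is $\int\bar f_i^{\,4}\,d\mu^i$. Hence $\cM\le\sum_i\sqrt{M_{ii}(f)}/\sigma^2$. If $f\ge0$, the Cauchy--Schwarz inequality also gives $\cL\le\cM$.

\subsection{The lower bound}
Now let $f\ge0$. Then $\nu=\bar\nu$ is a probability measure, and $\ell\le1$. Put
\[
F_J=\sum_{K\subset\eta}w(J\cup K),
\]
so that $\E F_J=g(J)$. The next lemma says that, for sets $J$ carrying a fixed fraction of $\ell$, the variable $F_J$ is of the order of its mean with probability bounded below.

\begin{lemma}\label{lem:PZ}
With $s_0=2^{k+2}$,
\[
\int g(J)^2\,\E\bigl[\min\{1,F_J\}\1(|W|\le s_0)\bigr]\,dJ\ge2^{-4k-7}\ell .
\]
\end{lemma}

\begin{proof}
With $\tau$ as in the proof of Lemma \ref{lem:root}, let
\[
w_J(K)=w(J\cup K)\1(\tau(J\cup K)\le g(J)),\qquad F_J^*=\sum_{K\subset\eta}w_J(K)\le F_J,
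\]
and put $g^*(J)=\E F_J^*\le g(J)$. By \eqref{split}, we have $\ell=\int w(A)\sum_{J\subset A}g(J)\min\{1,g(J)\}\,dA$. Bounding the sum by $2^k$ times its largest term gives
\[
\ell\le2^k\int g^*g\min\{1,g\}\,dJ .
\]
The sets outside $\mathcal J=\{J:g^*(J)\ge2^{-k-1}g(J)>0\}$ contribute at most $\ell/2$ to the right-hand side. Hence
\begin{equation}\label{good}
\int_{\mathcal J}g^2\min\{1,g\}\,dJ\ge2^{-k-1}\ell .
\end{equation}

By \eqref{Mecke},
\[
\E(F_J^*)^2=\int w_J(K)\sum_{I\subset K}\int w_J(I\cup L)\,dL\,dK .
\]
The inner integral is at most $g(J\cup I)$, and it vanishes unless $g(J\cup I)\le g(J)$. Thus $\E(F_J^*)^2\le2^kg^*(J)g(J)$. For $J\in\mathcal J$, the Paley--Zygmund inequality gives
\[
\P\bigl(F_J\ge2^{-k-2}g(J)\bigr)\ge\P\bigl(F_J^*\ge g^*(J)/2\bigr)\ge2^{-2k-3}.
\]
On the other hand, $\P(|W|>s_0)\le2^{-2k-4}$. So for $J\in\mathcal J$ the expectation in the lemma is at least $2^{-3k-6}\min\{1,g(J)\}$, and \eqref{good} completes the proof.
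\end{proof}

\begin{theorem}\label{thm:lower}
For every $k$ there is a constant $c_k>0$ such that every square integrable $U$-statistic of order $k$ with $f\ge0$ and $\sigma>0$ satisfies
\[
\min\{d_W(W,N),d_K(W,N)\}\ge c_k\cL .
\]
\end{theorem}

\begin{proof}
Choose $s_1\ge s_0$, depending only on $k$, such that
\[
4\cdot8^k(4s_0+2)s_1^{-2}\le2^{-4k-9}.
\]
With $y_0=-s_1-2s_0-1$ put
\[
\omega(y)=\min\{y-y_0,\ 2s_0+1,\ (s_0+1-y)_+\},\qquad y\ge y_0,
\]
and extend $\omega$ by $\omega(y_0-s)=-\omega(y_0+s)$. This function is $1$-Lipschitz, has compact support and integral zero, and is nonincreasing on $[-s_1,\infty)$. For $y\in\mathbb R$ and $r\ge0$ it satisfies
\begin{equation}\label{omega}
\omega(y)-\omega(y+r)\ge\min\{1,r\}\bigl(\1(|y|\le s_0)-(4s_0+2)\1(y<-s_1)\bigr).
\end{equation}
Let $\phi(y)=\int_{-\infty}^y\omega$ and $h(y)=\phi'(y)-y\phi(y)$. Then $h$ is Lipschitz with compact support, depends only on $k$, and satisfies $\E h(N)=0$. By Lemma \ref{lem:zero},
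\[
\E h(W)=\int\E[\omega(W)-\omega(W+R_{A,B})]\,d\nu .
\]

Since $f\ge0$, we have $UF_{A\cap B}\le R_{A,B}\le\nabla_{A\cup B}F$. Also, $A\cap B$ has distribution $g(J)^2\,dJ$ under $\nu$. By Lemma \ref{lem:PZ} and $\E U=1/2$, the positive term in \eqref{omega} contributes at least $2^{-4k-8}\ell$.

For the negative term, note that $\nabla_{A\cup B}F$ and $W$ are increasing functionals of $\eta$. The Harris--FKG and Chebyshev inequalities give
\[
\E\bigl[\min\{1,\nabla_{A\cup B}F\}\1(W<-s_1)\bigr]\le s_1^{-2}\min\{1,m(A\cup B)\}.
\]
Together with Lemma \ref{lem:root} and the choice of $s_1$, this shows
\[
\E h(W)\ge2^{-4k-8}\ell-(4s_0+2)s_1^{-2}\Delta\ge2^{-4k-9}\ell\ge2^{-4k-9}\cL .
\]
Finally, $\E h(W)-\E h(N)$ is at most $d_W(W,N)\sup|h'|$, and also at most $d_K(W,N)\int|h'|$.
\end{proof}

\begin{corollary}
Let $F_n$ be square integrable $U$-statistics of a fixed order $k$ with nonnegative kernels, possibly on different spaces. Denote their chaos kernels by $f_{n,i}$ and their variances by $\sigma_n^2>0$. Then $(F_n-\E F_n)/\sigma_n$ converges in distribution to $N$ if and only if
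\[
\sigma_n^{-2}\int f_{n,i}^2\,\1(f_{n,i}>\varepsilon\sigma_n)\,d\mu_n^i\longrightarrow0
\qquad\text{for all }\varepsilon>0,\ i=1,\ldots,k .
\]
\end{corollary}

\begin{proof}
Convergence in distribution to $N$ is equivalent to convergence in $d_K$, and hence to $\cL\to0$. Since $\sum_i\int f_{n,i}^2\,d\mu_n^i\le\sigma_n^2$, this is equivalent to the stated condition.
\end{proof}

\section{Geometric $U$-statistics and Poisson hyperplanes}\label{sec:geom}

We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants that do not depend on the asymptotic parameter. Recall from \cite[Lemma 3.5]{RS} that $\sigma^2=\sum_ii!\int f_i^2\,d\mu^i$, where the $f_i$ are the chaos kernels of $F$.

\subsection{Geometric $U$-statistics}
Let $\mu=\lambda\theta$ with $\lambda\ge1$, and let $f$ be independent of $\lambda$. Write $\tilde f_i$ for $\bar f_i$ at $\lambda=1$, and put
\[
\varepsilon(\lambda)=\int_X\tilde f_1^{\,2}\min\{1,\lambda^{-1/2}\tilde f_1\}\,d\theta .
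\]

\begin{corollary}
Let $F$ be absolutely convergent with $f_1\ne0$. Then $d_W(W,N)$ and $d_K(W,N)$ are $O(\varepsilon(\lambda))$. If $f\ge0$, both are $\asymp\varepsilon(\lambda)$, and they are $O(\lambda^{-1/2})$ if and only if $\tilde f_1\in L^3(\theta)$.
\end{corollary}

\begin{proof}
We have $\sigma^2\asymp\lambda^{2k-1}$ and $\bar f_i=\lambda^{k-i}\tilde f_i$. So the first summand of $\cL$ is $\asymp\varepsilon(\lambda)$, and the $i$th summand is $O(\lambda^{1-i})$. The positive function $\lambda^{1/2}\varepsilon(\lambda)$ increases to $\int\tilde f_1^{\,3}\,d\theta$. Hence $\cL\asymp\varepsilon(\lambda)$, and Theorems \ref{thm:upper} and \ref{thm:lower} apply.
\end{proof}

The bound $O(\lambda^{-1/2})$ in \cite[Theorem 5.2]{RS} needs all $M_{ij}(f)$ to be finite. Here square integrability of $\overline F$ and a third moment of its first kernel suffice.

\subsection{Poisson hyperplanes in hyperbolic space}
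Let $\eta$ be an isometry invariant Poisson hyperplane process of fixed intensity in $\mathbb H^d$, and let $B_r$ be a ball of radius $r\ge1$. For $1\le k\le d$ consider
\[
F=\frac1{k!}\sum_{(h_1,\ldots,h_k)\in\eta^k_{\ne}}\mathcal H^{d-k}(h_1\cap\cdots\cap h_k\cap B_r).
\]
The rates in \cite{HHT} and \cite[Theorem 1.2]{BHT} are as follows. For $d=2$ the rate is $r^{k-1}e^{-r/2}$. For $d=3$ it is $r^{-1}$ if $k=1$, and $r^{-1/2}$ if $k=2,3$.

\begin{theorem}
For all $1\le k\le d$,
\[
d_W(W,N)\asymp d_K(W,N)\asymp\begin{cases}e^{-r/2},&d=2,\\ r^{-3/2},&d=3.\end{cases}
\]
\end{theorem}

\begin{proof}
We use the following facts from \cite[Section 2]{BHT}, which rest on the Crofton formula. The kernel $f_i$ is a constant multiple of $\mathcal H^{d-i}(h_1\cap\cdots\cap h_i\cap B_r)$, and $\int f_i\,d\mu^i\asymp\mathcal H^d(B_r)\asymp e^{(d-1)r}$. Under $\mu$, the distance $s$ of a hyperplane from the centre has density proportional to $\cosh^{d-1}s$. For $s<r$ the hyperplane meets $B_r$ in a ball of radius $\operatorname{arcosh}(\cosh r/\cosh s)$.

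Let $d=2$. This radius lies between $r-s$ and $r-s+\log2$, and $f_2$ is a multiple of an indicator. So $\int f_i^2\,d\mu^i\asymp\int f_i^3\,d\mu^i\asymp e^r$ for all $i\le k$, and $\sigma^2\asymp e^r$.

Let $d=3$. Then $f_1$ is a multiple of $\cosh r/\cosh s-1$, so
\[
\int f_1^2\,d\mu\asymp\int_0^r(\cosh r-\cosh s)^2\,ds\asymp re^{2r},\qquad
\int f_1^3\,d\mu\asymp\int_0^r\frac{(\cosh r-\cosh s)^3}{\cosh s}\,ds\asymp e^{3r}.
\]
For $i\ge2$ we have $f_i=O(r)$. Hence $\int f_i^2\,d\mu^i=O(re^{2r})$ and $\int f_i^3\,d\mu^i=O(r^2e^{2r})$, and $\sigma^2\asymp re^{2r}$.

In both cases $f_i=O(\sigma)$ uniformly. So $\cL\asymp\sigma^{-3}\sum_i\int f_i^3\,d\mu^i$, which has the stated order.
\end{proof}

\section{General Poisson functionals}\label{sec:gen}

Theorem \ref{thm:abs} is not restricted to $U$-statistics. The following consequence keeps the cancellations inside the difference operators, so it also complements Theorem \ref{thm:upper} for kernels that change sign.

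\begin{theorem}\label{thm:gen}
Let $F\in L^2(\P)$ satisfy $\sigma>0$ and $\E\int(D_xF)^2\,d\mu(x)<\infty$, and let $2<p\le3$. Put $a_x=\|D_xF\|_p$, $b_{xy}=\|D_xD_yF\|_p$ and
\[
\Gamma=\frac1{\sigma^p}\Bigl(\int_Xa_x^p\,d\mu(x)+\int_{X^2}(a_x+b_{xy})\,b_{xy}\,(a_y+b_{xy})^{p-2}\,d\mu^2(x,y)\Bigr).
\]
Then $d_W(W,N)\le24\,\Gamma$ and $d_K(W,N)\le2016\,\Gamma$.
\end{theorem}

\begin{proof}
Assume $\sigma=1$, and call the two integrals $\Gamma_1$ and $\Gamma_2$. Let $P_tH=\E[\E(H\mid\eta_t)\mid\eta]$ and $Q=\int_0^1P_t\,dt$. The operator $Q$ is positive and contracts every $L^q(\P)$, $q\ge1$. Moreover $D_yP_t=tP_tD_y$; see \cite[Chapter 20]{LP}. By \eqref{cov}, the identity \eqref{ibp} holds with $u_x=QD_xW$ on singletons and $u=0$ on all other sets. We have $\|u_x\|_p\le a_x$ and $\|D_yu_x\|_p\le b_{xy}$.

We take $T_0=T$ and $Z_0=Z$, and verify (i), (iii) and (iv) with $\gamma=4\Gamma$. Since $\min\{1,s\}\le s^{p-2}$ for $s\ge0$, the left-hand side of (i) is at most $\Gamma_1$.

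Both $|D_y(u_xD_xW)|$ and $|D_yv_x|$ are bounded by
\[
e_{xy}=|D_yu_x|\bigl(|D_xW|+|D_yD_xW|\bigr)+|u_x||D_yD_xW|,
\]
and $\|e_{xy}\|_{p/2}\le2b_{xy}(a_x+b_{xy})$. Consequently,
\[
|D_yT|\le\int e_{xy}\,d\mu(x),\qquad
|D_yZ|\le|v_y|+\int e_{xy}\,d\mu(x)+\sum_{x\in\eta}e_{xy}(\eta\setminus\{x\}).
\]
We use the elementary inequality
\begin{equation}\label{elem}
s\min\{1,t\}\le s^p+s^{p-2}t,\qquad s,t\ge0,
\end{equation}
with $s=|u_y|$, together with H\"older's inequality for the exponents $p/(p-2)$ and $p/2$. This bounds the left-hand side of (iii) for $T$ by $\Gamma_1+2\Gamma_2$. For $Z$ it gives $2\Gamma_1+4\Gamma_2$. Here the sum over $x\in\eta$ is handled by \eqref{Mecke}, which replaces $u_y$ by $u_y+D_xu_y$.

In (iv) we may assume, by dominated convergence, that both functions are bounded. Then \eqref{cov} gives
\[
|\Cov(\psi(T),\omega(W))|\le\int\E\bigl[|D_y\psi(T)|\;Q|D_y\omega(W)|\bigr]\,d\mu(y).
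\]
If $|\psi|\le1$, then $|D_y\psi(T)|\le2\min\{1,|D_yT|\}$, and \eqref{elem} with $s=Q|D_y\omega(W)|$ gives the bound $2\Gamma_1+4\Gamma_2$. If $|\omega|\le1$, then $|D_y\omega(W)|\le2|D_yW|^{p-2}$, and H\"older's inequality gives the bound $4\Gamma_2$.
\end{proof}

Suppose, for example, that $\mu(X)\asymp\sigma^2\asymp t$, and that $a_x$, $b_{xy}$ and $\int b_{xy}\,d\mu(x)$ are bounded uniformly in $x$, $y$ and $t$. Then Theorem \ref{thm:gen} gives the rate $t^{-(p-2)/2}$ in both distances, as for independent summands. The inequalities of \cite{Tr} give $t^{-(p-2)/p}$, and it was left open there whether this rate is optimal. Theorem \ref{thm:gen} shows that it is not for $2<p<4$. In particular, third moments suffice for the rate $t^{-1/2}$, for which \cite{LPS,Tr,TY} use fourth moments.

\end{document}
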